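\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{An elementary proof of the three-term expansion\\
of discrete Hardy--Rellich constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_\ell(N)$ be the best constant in the Hardy--Rellich inequality of order
$\ell$ on $\Z^N$. Lizama showed that, for each fixed $\ell$,
\[
 C_\ell(N)=2^\ell N^\ell+\gamma_\ell N^{\ell-1}
 +\delta_\ell N^{\ell-2}+O_\ell(N^{\ell-3}),
\]
and computed $\gamma_\ell$ and $\delta_\ell$. We give a short, self-contained
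proof for all $\ell\geq1$. The main analytic input, previously obtained from
weighted inequalities on the torus, is derived here from a pointwise
inequality for the functions $(|n|^2+a)^{-s}$ and the Schur test. The expansion
then follows by completing a square around an explicit finitely supported
function.
\end{abstract}

\section{Introduction and main result}

In $\mathbb R^N$, the best constant in Hardy's inequality is $(N-2)^2/4$, and
the best constant in its analogue for $(-\Delta)^\ell$ has order $N^{2\ell}$
for large $N$ \cite{DaviesHinz,Yafaev}. The lattice constants are much smaller
in high dimension. To define them, let
\[
 (L_Nu)(n)=2Nu(n)-\sum_{|m-n|=1}u(m),\qquad n\in\Z^N,
\]
and, for an integer $\ell\geq1$, put
\begin{equation}\label{eq:C}
 C_\ell(N)=
 \inf_{\substack{u\in C_c(\Z^N),\ u(0)=0\\u\ne0}}
 \frac{\ip{u}{L_N^\ell u}}{\sum_{n\ne0}|u(n)|^2|n|^{-2\ell}}.
\end{equation}
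Here $C_c$ denotes finite support, and the power $L_N^\ell$ is taken on the
whole lattice.

The constant $C_1(N)$ agrees with the Euclidean one for $3\leq N\leq8$ and is
smaller for $N\geq9$, by work of Alpay \cite{AlpayThree,AlpayLow} and Lizama
\cite{LizamaSharp}. For general $\ell$, Gupta \cite{Gupta2023} found the order
of growth $N^\ell$. The limit $C_\ell(N)/N^\ell\to2^\ell$ is due to Gupta
\cite{Gupta2026} and to Huang--Ye \cite{HuangYe2026}, who pass to weighted
inequalities on the torus. Lizama \cite[Theorem~1.1]{Lizama} then obtained two
more terms. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Lizama]\label{thm:main}
Fix an integer $\ell\geq1$. There are constants $A_\ell$ and $N_0(\ell)$ such
that
\[
 \bigl|C_\ell(N)-2^\ell N^\ell-\gamma_\ell N^{\ell-1}
 -\delta_\ell N^{\ell-2}\bigr|\leq A_\ell N^{\ell-3},
 \qquad N\geq N_0(\ell),
\]
where
\[
 \gamma_\ell=3\ell(\ell-1)2^{\ell-2}-\frac{\ell^22^{2\ell}}{2^\ell-1}
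\]
and
\begin{align}
 \delta_\ell=2^\ell\bigg[&
 -\frac34\binom{\ell}{2}+\frac{15}{4}\binom{\ell}{4}
 +\frac{2^\ell\ell\bigl(\ell-6\binom{\ell}{3}\bigr)}{2^\ell-1}
 \nonumber\\
 &+\frac{2^\ell\ell^2\binom{\ell}{2}(5\cdot2^\ell-3)}{2(2^\ell-1)^2}
 +\frac{2^{2\ell}\ell^4}{(2^\ell-1)^3}
 \nonumber\\
 &-\frac{3^{\ell+1}}{2(3^\ell-1)}
 \left(\binom{\ell}{2}-\frac{2^\ell\ell^2}{2^\ell-1}\right)^2
 -\frac{2^{2\ell}\ell^2}{4(2^{2\ell}-1)}\bigg].
 \label{eq:delta}
\end{align}
\end{theorem}

The hard step in \cite{Lizama} is confinement: for functions that vanish on
the first shell $\{|n|=1\}$, the quotient in \eqref{eq:C} exceeds $(2N)^\ell$
by a fixed factor. It is proved there on the torus, using hypercontractivity,
concentration and entropy estimates, and weighted Bochner identities. The
expansion is then extracted from a Friedrichs extension by means of a
four-orbit matrix, two Feshbach--Schur reductions, a decomposition into
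irreducible representations, and Temple's inequality. For $\ell=1$, a later
argument \cite[Appendix~A]{LizamaBG} recovers the three terms, and further
ones, by enclosing the constant between eigenvalues of two finite matrices.
Its lower bound rests on the ground-state identity for $L_N$. The
corresponding identity for $L_N^\ell$ with $\ell\geq2$ has terms of both
signs.

Our main observation is that positivity is recovered on passing to inverses:
every power of the resolvent of $L_N$ at a negative energy has a positive
kernel. A first-order supersolution inequality can therefore be iterated
$\ell$ times, and the Schur test turns the result into confinement. Next, we
extend each function $f$ on the first shell to an explicit function $Tf$
supported in $\{1\leq|n|\leq3\}$. By confinement, no other extension has lower
energy, up to the permitted error. It remains to evaluate the energy of $Tf$
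when $f$ has mean zero and when $f$ is constant. No Fourier analysis,
unbounded operator or eigenvalue problem is involved.

Several ingredients have earlier sources. Separating the first shell from its
exterior, and singling out the constant function on it, is the strategy of
\cite{Lizama}, and our final count involves the same lattice points as the
orbit calculation there. For $\ell=1$, minimization over the exterior is also
studied in \cite{LizamaTransition}, and shifted powers serve as supersolutions
in dimensions three and four in \cite{LizamaSharp}. The supersolution method
on graphs is developed in \cite{KPP}. Higher-order weights of the form
$(-\Delta)^\ell g/g$ were obtained on the half-line by
\v{S}tampach--Waclawek \cite{StampachWaclawek}. In the continuum, testing a
positive kernel against a power is a classical route to inequalities of
Stein--Weiss type \cite{SteinWeiss}, and iteration in the order is used in
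\cite{DaviesHinz}. The formula for $Tf$ is modelled on the
Rayleigh--Schr\"odinger series \cite[Chapter~II]{Kato}. No result of these
works is needed below.

Section~2 fixes notation and Section~3 proves confinement. Section~4 reduces
the problem to the first shell, and Section~5 computes the energy there and
completes the proof.

\section{Normalization and notation}

Both forms in \eqref{eq:C} split over real and imaginary parts, so we work
with real functions. Inner products and norms are those of $\ell^2(\Z^N)$, and
functions also act as multiplication operators. The order $\ell$ is fixed and
$N$ is large. The letter $C$ and all $O$-constants depend only on $\ell$. Set
\[
 \eps=\frac1{2N},\qquad (Pu)(n)=\eps\sum_{|m-n|=1}u(m),\qquad
 V(n)=|n|^{-2\ell}\quad(n\neq0),\qquad V(0)=0.
\]
Then $L_N=2N(I-P)$. The operator $P$ is a self-adjoint contraction on
$\ell^2(\Z^N)$ and a contraction on $\ell^\infty(\Z^N)$. We write
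\[
 S_r=\{n:|n|^2=r\},\qquad \Omega=\{n:|n|^2\geq2\},
\]
and
\[
 c_j=\binom\ell j,\qquad \beta_r=\frac{r^\ell}{r^\ell-1}\quad(r\geq2),
 \qquad b=\ell\beta_2,
\]
with $c_j=0$ for $j>\ell$. The numbers $\lambda_1=2^{1-\ell}\gamma_\ell$ and
$\lambda_2=2^{2-\ell}\delta_\ell$ then take the form
\begin{align}
 \lambda_1&=3c_2-2\ell b,\label{eq:l1}\\
 \lambda_2&=-3c_2+15c_4+4b(\ell-6c_3)+b^2(10c_2-2^{1-\ell}\lambda_1)
 -6\beta_3(c_2-\ell b)^2-\ell^2\beta_4.\label{eq:l2}
\end{align}
Indeed, four times the second line of \eqref{eq:delta} is
$b^2c_2(10-6\cdot2^{-\ell})+2^{2-\ell}\ell b^3$, which is the fourth term of
\eqref{eq:l2}. The other terms match one by one.

Define
\[
 \lambda=1+\lambda_1\eps+\lambda_2\eps^2,\qquad
 H=(I-P)^\ell-\lambda V,\qquad Q[u]=\ip{u}{Hu}.
\]
After division by $(2N)^\ell$, Theorem~\ref{thm:main} becomes the assertion
\begin{equation}\label{eq:goal}
 \inf_{\substack{u\in C_c(\Z^N),\ u(0)=0\\u\ne0}}
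 \frac{Q[u]}{\ip{u}{Vu}}=O(\eps^3).
\end{equation}

We shall use the \emph{Schur test} twice. If a matrix $K$ has non-negative
entries, and a positive function $p$ satisfies $Kp\leq\kappa p$ and
$K^*p\leq\kappa'p$ pointwise, then $\norm K^2\leq\kappa\kappa'$. To see this,
sum over $n$ the Cauchy--Schwarz bound
$(Kv)(n)^2\leq\kappa p(n)\sum_mK(n,m)v(m)^2/p(m)$.

\section{Supersolutions and confinement}

For $a\geq2$, let $h_s(n)=(|n|^2+a)^{-s}$. The first lemma links consecutive
members of this family.

\begin{lemma}\label{lem:super}
Fix $a\geq2$ and $s\geq a^2$. For all sufficiently large $N$,
\[
 (I-P)h_s\geq(a-1)h_{s+1}\qquad\text{on }\Z^N.
\]
\end{lemma}

\begin{proof}
Put $x=|n|^2+a$, so that $h_s(n\pm e_j)=(x+1\pm2n_j)^{-s}$. Since
$2|n_j|\leq|n|^2/2+2$ and $a\geq2$, we have $x+1-2|n_j|\geq x/2$. Taylor's
formula at $x+1$ therefore gives
\[
 h_s(n+e_j)+h_s(n-e_j)\leq2(x+1)^{-s}+4n_j^2\,s(s+1)(x/2)^{-s-2}.
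\]
Summing over $j$ and using $\sum_jn_j^2\leq x$, we get
\[
 Ph_s(n)\leq(x+1)^{-s}+\frac{2^{s+3}s(s+1)}{N}\,x^{-s-1}.
\]
By Bernoulli's inequality, $(x+1)^{-s}\leq x^{-s}/(1+s/x)$. Hence
\[
 (I-P)h_s(n)\geq
 \left(\frac{sx}{s+x}-\frac{2^{s+3}s(s+1)}{N}\right)h_{s+1}(n).
\]
As $x\geq a$ and $s\geq a^2$, the first fraction is at least $a^2/(a+1)$,
which is larger than $a-1$. The second does not depend on $n$ and tends to
zero.
\end{proof}

Iteration of the lemma gives an inequality of every order.

\begin{proposition}\label{prop:hardy}
Fix $a\geq2$. For all sufficiently large $N$ and all $u\in\ell^2(\Z^N)$,
\[
 \ip{u}{(I-P)^\ell u}\geq\ip{u}{wu},\qquad
 w(n)=\left(\frac{a-1}{|n|^2+a}\right)^\ell.
\]
\end{proposition}

\begin{proof}
Put $s=a^2$, and take $N$ so large that Lemma~\ref{lem:super} holds for the
exponents $s,\ldots,s+\ell-1$. For $0<\theta<1$, the matrix
$G=\sum_{k\geq0}\theta^kP^k$ is symmetric, has non-negative entries, and
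inverts $I-\theta P$ on both $\ell^2(\Z^N)$ and $\ell^\infty(\Z^N)$. For
$0\leq j<\ell$,
\[
 (I-\theta P)h_{s+j}\geq(I-P)h_{s+j}\geq(a-1)h_{s+j+1},
\]
so $(a-1)Gh_{s+j+1}\leq h_{s+j}$. Combining these $\ell$ inequalities yields
\[
 G^\ell(wh_s)=(a-1)^\ell G^\ell h_{s+\ell}\leq h_s.
\]
The Schur test with $p=w^{1/2}h_s$ now shows that
$\norm{w^{1/2}G^\ell w^{1/2}}\leq1$. Since $G$ is positive definite, this says
that $w^{1/2}G^{\ell/2}$ is a contraction. Applying it to
$(I-\theta P)^{\ell/2}u$ gives $\ip{u}{wu}\leq\ip{u}{(I-\theta P)^\ell u}$.
Let $\theta\uparrow1$.
\end{proof}

A single value of $a$ is enough for our purpose.

\begin{corollary}\label{cor:gap}
For all sufficiently large $N$ and all $g$ with finite support in $\Omega$,
\[
 Q[g]\geq\tfrac15\ip{g}{Vg}.
\]
\end{corollary}

\begin{proof}
Take $a=6$. On $\Omega$ we have $5|n|^2/(|n|^2+6)\geq5/4$, and so
$w\geq\frac54V$ there. For large $N$, also $\frac54-\lambda\geq\frac15$.
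\end{proof}

\section{Reduction to the first shell}

On a ball of fixed radius, $P$ is small.

\begin{lemma}\label{lem:local}
If $u$ is supported in $\{|n|\leq R\}$, then
$\norm{Pu}\leq2(R+1)\eps^{1/2}\norm u$.
\end{lemma}

\begin{proof}
Only the restriction of the matrix $P$ to $\{|n|\leq R+1\}$ matters. Adjacent
points have different lengths, so this restriction is $J+J^*$, where $J$
retains the entries $P(n,m)$ with $|m|<|n|$. A point $n$ has one shorter
neighbour for each non-zero coordinate, hence at most $|n|^2$ of them. Thus
the row sums of $J$ are at most $(R+1)^2\eps$, and its column sums are at most
$1$. Apply the Schur test with $p=1$.
\end{proof}

Near the origin, $H$ is therefore close to multiplication by $1-V$, which is
invertible on $\Omega$. Let
\[
 B=\frac1{1-V}\quad\text{on }\Omega,\qquad B=0\quad\text{on }\{0\}\cup S_1.
\]
Then $0\leq B\leq2$, and $B=\beta_r$ on $S_r$ for $r\geq2$. For $f$ supported
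on $S_1$, define
\[
 f_0=f,\qquad f_1=\ell BPf,\qquad y=\ell Pf_1-c_2P^2f,\qquad f_2=By,
\]
and
\[
 Tf=f_0+f_1+f_2.
\]
The function $Tf$ depends linearly on $f$, agrees with $f$ on $S_1$, and is
supported in $\{1\leq|n|\leq3\}$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:size}
 \norm{P^jf_k}\leq C\eps^{(j+k)/2}\norm f,
 \qquad 0\leq k\leq2,\quad 0\leq j\leq\max(\ell,4).
\end{equation}

Among the admissible extensions of $f$, this one is almost minimizing.

\begin{proposition}\label{prop:reduction}
Let $N$ be sufficiently large. If $u\in C_c(\Z^N)$, $u(0)=0$ and $u=f$ on
$S_1$, then
\[
 Q[u]\geq Q[Tf]-C\eps^3\norm f^2.
\]
\end{proposition}

\begin{proof}
Write
\begin{equation}\label{eq:binomial}
 H=(1-V)+(1-\lambda)V+\sum_{j\geq1}(-1)^jc_jP^j.
\end{equation}
On $\Omega$, where $f$ vanishes, this gives
\begin{align*}
 HTf={}&\bigl[(1-V)f_1-\ell Pf\bigr]
 +\bigl[(1-V)f_2-\ell Pf_1+c_2P^2f\bigr]\\
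 &+(1-\lambda)V(f_1+f_2)
 +\sum_{k=0}^2\ \sum_{j\geq3-k}(-1)^jc_jP^jf_k.
\end{align*}
Both brackets vanish on $\Omega$ by the choice of $f_1$ and $f_2$. The second
line has norm at most $C\eps^{3/2}\norm f$, by \eqref{eq:size} and
$1-\lambda=O(\eps)$. It is supported in $\{|n|\leq\ell+3\}$, and
$V\geq(\ell+3)^{-2\ell}$ at the non-zero points of that ball. The function
$g=u-Tf$ is supported in $\Omega$, so
\[
 |\ip{g}{HTf}|\leq C\eps^{3/2}\norm f\,X,\qquad X=\ip{g}{Vg}^{1/2}.
\]
Corollary~\ref{cor:gap} now yields
\[
 Q[u]-Q[Tf]=Q[g]+2\ip{g}{HTf}
 \geq\tfrac15X^2-2C\eps^{3/2}\norm f\,X\geq-5C^2\eps^3\norm f^2.
 \qedhere
\]
\end{proof}

We next expand the energy of $Tf$ to the same accuracy.

\begin{lemma}\label{lem:energy}
For every $f$ supported on $S_1$,
\[
 Q[Tf]=(1-\lambda)\norm f^2+E_1(f)+E_2(f)+O(\eps^3)\norm f^2,
\]
where
\begin{align*}
 E_1(f)&=\ip{Pf}{(c_2-\ell^2B)Pf},\\
 E_2(f)&=c_4\norm{P^2f}^2-2c_3\ip{P^2f}{Pf_1}+c_2\norm{Pf_1}^2
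 +(1-\lambda)\ip{f_1}{Vf_1}-\ip{y}{By}.
\end{align*}
Moreover, $E_2(f)=O(\eps^2)\norm f^2$.
\end{lemma}

\begin{proof}
The coordinate sum $\sum_jn_j$ is odd on the supports of $f_0$ and $f_2$ and
even on that of $f_1$, and each application of $P$ reverses its parity. Hence
$\ip{f_i}{P^jf_k}=0$ when $i+j+k$ is odd. By \eqref{eq:size}, the terms with
$i+j+k\geq6$ are $O(\eps^3)\norm f^2$. Since $f_2$ vanishes on $S_1$, the
supports of $f_0,f_1,f_2$ are also pairwise disjoint. Writing $\equiv$ for
equality up to $O(\eps^3)\norm f^2$, we obtain
\begin{align*}
 \ip{Tf}{(1-V)Tf}&=\ip{f_1}{(1-V)f_1}+\ip{f_2}{(1-V)f_2},\\
 (1-\lambda)\ip{Tf}{VTf}&\equiv(1-\lambda)
 \bigl(\norm f^2+\ip{f_1}{Vf_1}\bigr),\\
 \ip{Tf}{PTf}&=2\ip{Pf}{f_1}+2\ip{Pf_1}{f_2},\\
 \ip{Tf}{P^2Tf}&\equiv\norm{Pf}^2+\norm{Pf_1}^2+2\ip{P^2f}{f_2},\\
 \ip{Tf}{P^3Tf}&\equiv2\ip{P^2f}{Pf_1},\\
 \ip{Tf}{P^4Tf}&\equiv\norm{P^2f}^2,
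\end{align*}
and $\ip{Tf}{P^jTf}\equiv0$ for $5\leq j\leq\ell$. Insert these in
\eqref{eq:binomial}. Because $B(1-V)B=B$, the terms containing $f_2$ add up to
\[
 \ip{f_2}{(1-V)f_2}-2\ip{y}{f_2}=-\ip{y}{By},
\]
and likewise $\ip{f_1}{(1-V)f_1}-2\ell\ip{Pf}{f_1}=-\ell^2\ip{Pf}{BPf}$. This
is the stated formula. The bound on $E_2$ follows from \eqref{eq:size}.
\end{proof}

\section{The first-shell energy and conclusion}

Let $e,e'$ denote points of $S_1$. If $f$ is supported on $S_1$, then
\begin{equation}\label{eq:Pf}
\begin{gathered}
 Pf(0)=\eps\sum_ef(e),\qquad Pf(2e)=\eps f(e),\\
 Pf(e+e')=\eps\bigl(f(e)+f(e')\bigr)\quad(e\perp e'),
\end{gathered}
\end{equation}
and $Pf$ vanishes elsewhere. At the points $0$, $2e$ and $e+e'$, the
multiplier $c_2-\ell^2B$ in $E_1$ equals $c_2$, $c_2-\ell^2\beta_4$ and
$c_2-\ell b$, respectively.

For functions of mean zero, only the sign of the energy is needed.

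\begin{proposition}\label{prop:meanzero}
For all sufficiently large $N$, every $f$ supported on $S_1$ with
$\sum_ef(e)=0$ satisfies $Q[Tf]\geq0$.
\end{proposition}

\begin{proof}
For each $e$ we have $\sum_{e'\perp e}f(e')=-f(e)-f(-e)$. Therefore
\[
 \sum_{n\in S_2}Pf(n)^2
 =\eps^2\Bigl((2N-2)\norm f^2-\sum_ef(e)\bigl(f(e)+f(-e)\bigr)\Bigr)
 =\bigl(\eps+O(\eps^2)\bigr)\norm f^2.
\]
Also $Pf(0)=0$, and the points $2e$ contribute $O(\eps^2)\norm f^2$ to
$E_1(f)$. By Lemma~\ref{lem:energy},
\[
 Q[Tf]=\bigl((-\lambda_1+c_2-\ell b)\eps+O(\eps^2)\bigr)\norm f^2.
\]
By \eqref{eq:l1}, the coefficient of $\eps$ is
$\ell b-2c_2=\ell(b-\ell+1)$. It is positive because $b>\ell$.
\end{proof}

The values of $\lambda_1$ and $\lambda_2$ come from the constant function.

\begin{proposition}\label{prop:constant}
The indicator function $\chi$ of $S_1$ satisfies
$Q[T\chi]=O(\eps^3)\norm\chi^2$.
\end{proposition}

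\begin{proof}
Take $f=\chi$. The first three shells have cardinalities
\[
 |S_1|=\norm\chi^2=\frac1\eps,\qquad
 |S_2|=4\binom N2=\frac{1-2\eps}{2\eps^2},\qquad
 |S_3|=8\binom N3=\frac{1+O(\eps)}{6\eps^3}.
\]
By \eqref{eq:Pf}, $P\chi$ equals $1$ at the origin, $2\eps$ on $S_2$, and
$\eps$ at the points $2e$. Thus
\begin{align}
 E_1(\chi)&=c_2+(c_2-\ell b)(2-4\eps)+(c_2-\ell^2\beta_4)\eps\nonumber\\
 &=\lambda_1+(4\ell b-3c_2-\ell^2\beta_4)\eps.\label{eq:E1}
\end{align}
The function $f_1$ equals $2b\eps$ on $S_2$ and $\ell\beta_4\eps$ at the
points $2e$, and vanishes elsewhere. In particular,
$\ip{f_1}{Vf_1}=2^{1-\ell}b^2+O(\eps)$.

We apply $P$ once more. A point $e$ is adjacent to $0$, to $2e$, and to $2N-2$
points of $S_2$. A point of $S_3$ has three neighbours in $S_2$ and no others
in the support of $P\chi$. This gives the values
\[
 \begin{array}{c|cc}
  &\text{on }S_1&\text{on }S_3\\ \hline
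  P^2\chi&3\eps+O(\eps^2)&6\eps^2\\
  Pf_1&2b\eps+O(\eps^2)&6b\eps^2
 \end{array}
\]
The remaining points in the supports of these two functions have the form
$2e+e'$ with $e'\neq-e$. There are at most $\eps^{-2}$ of them. Both functions
are $O(\eps^2)$ at such a point, since only its neighbours $2e$ and $e+e'$
contribute. Consequently, with errors $O(\eps^2)$ in each case,
\[
 \norm{P^2\chi}^2\approx(9+6)\eps,\qquad
 \ip{P^2\chi}{Pf_1}\approx(6+6)b\eps,\qquad
 \norm{Pf_1}^2\approx(4+6)b^2\eps,
\]
where the two summands come from $S_1$ and $S_3$. As $B$ vanishes on $S_1$, we
similarly have $\ip{y}{By}=6\beta_3(\ell b-c_2)^2\eps+O(\eps^2)$. Hence
\[
 E_2(\chi)=\bigl(15c_4-24bc_3+10b^2c_2-2^{1-\ell}b^2\lambda_1
 -6\beta_3(\ell b-c_2)^2\bigr)\eps+O(\eps^2).
\]
Adding \eqref{eq:E1} and comparing with \eqref{eq:l2}, we find
\[
 E_1(\chi)+E_2(\chi)=\lambda_1+\lambda_2\eps+O(\eps^2).
\]
On the other hand, $(1-\lambda)\norm\chi^2=-\lambda_1-\lambda_2\eps$. So
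Lemma~\ref{lem:energy} gives $Q[T\chi]=O(\eps^2)=O(\eps^3)\norm\chi^2$.
\end{proof}

The two cases do not interact, and the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:goal}. The function $T\chi$ is admissible, and
$\ip{T\chi}{VT\chi}\geq\norm\chi^2$. By Proposition~\ref{prop:constant}, the
infimum is at most $C\eps^3$.

For the lower bound, let $u$ be admissible. Write its restriction to $S_1$ as
$f=\alpha\chi+f'$, where $\alpha\in\mathbb R$ and $\sum_ef'(e)=0$. Signed
permutations of the coordinates commute with $T$ and $H$, fix $\chi$, and act
transitively on $S_1$. The linear functional
$\varphi\mapsto\ip{T\varphi}{HT\chi}$ therefore takes the same value on all
unit point masses in $S_1$, so it vanishes at $f'$. By
Propositions~\ref{prop:meanzero} and~\ref{prop:constant},
\[
 Q[Tf]=\alpha^2Q[T\chi]+Q[Tf']\geq-C\eps^3\alpha^2\norm\chi^2
 \geq-C\eps^3\norm f^2.
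\]
Since $\norm f^2\leq\ip{u}{Vu}$, Proposition~\ref{prop:reduction} gives
$Q[u]\geq-C\eps^3\ip{u}{Vu}$, with a larger $C$. This proves \eqref{eq:goal}.
\end{proof}

For example, $\ell=1$ gives $b=2$, $\lambda_1=-4$ and $\lambda_2=-40/3$, while
$\ell=2$ gives $b=8/3$, $\lambda_1=-23/3$ and $\lambda_2=-7729/540$. Thus
\[
 C_1(N)=2N-4-\frac{20}{3N}+O(N^{-2}),\qquad
 C_2(N)=4N^2-\frac{46}3N-\frac{7729}{540}+O(N^{-1}),
\]
in agreement with \cite{Lizama}.

\section{Scope and further questions}

Section~3 alone proves the lower bound in the limit theorem of
\cite{Gupta2026,HuangYe2026}. Indeed, for each $a\geq2$,
Proposition~\ref{prop:hardy} gives
$C_\ell(N)\geq(2N)^\ell\bigl((a-1)/(a+1)\bigr)^\ell$ for large $N$, and $a$ can
be taken arbitrarily large.

As in \cite{Lizama}, the order is fixed throughout. The dimension threshold
supplied by our proof of Lemma~\ref{lem:super} is explicit but very large, and
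it grows exponentially with $\ell$. A sharper version of that lemma would be a
first step towards the question, raised in \cite{Lizama}, of estimates in
which $\ell$ grows with $N$.

\end{document}
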